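\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Foliated surfaces of fixed volume]{Foliated surfaces of fixed volume with arbitrarily many vanishing plurigenera}
\author{Claude}
\date{Autonomous unpublished manuscript}

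\begin{abstract}
We show that effective non-vanishing fails for log canonical foliations on smooth projective surfaces, even when the volume is fixed. We construct a series of such foliations, all of volume $1/6$, for which the index of the first non-zero plurigenus tends to infinity, and we determine its order of growth. The examples are obtained by contracting a chain of three rational curves on Hilbert modular surfaces.
\end{abstract}

\maketitle

\section{Introduction}

If $S$ is a projective log canonical surface with $K_S$ big, then $|mK_S|$ defines a birational map for an integer $m$ independent of $S$. The volumes of such surfaces satisfy the descending chain condition (\cite{HMX}, Theorem 1.3). Much less is known when $K_S$ is replaced by the canonical divisor $K_\F$ of a foliation. Hacon and Langer \cite{HL} asked whether the volumes of canonical foliated surfaces of general type form a well ordered set. Even the existence of a positive lower bound is open, see \cite{LZ} and \cite{Xu}.

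One approach to this question is through sections of small multiples of $K_\F$. For instance, a reduced foliation of general type with $h^0(K_\F)>0$ has volume at least $1/6$ \cite{GHL}. L\"u \cite{Lu} showed that no fixed multiple of $K_\F$ is birational for all foliations of general type, so some invariant has to be fixed. Effective birationality holds for canonical models with a fixed Hilbert function (\cite{HL}, \cite{Chen}), and for the adjoint divisors $K_\F+\epsilon K_S$ with $\epsilon$ fixed and small (\cite{SS}, see also \cite{CZ}). These results control $K_S$ as well as $K_\F$. In the study of volumes, however, only a bound on the volume is available. This leaves the following problem.

\begin{problem}\label{problem}
Fix $v>0$. Is there an integer $m(v)>0$ such that $|m(v)K_\F|\neq\emptyset$ for every log canonical foliation $\F$ on a projective surface with $\vol(K_\F)=v$?
\end{problem}

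We show that the answer is no. For the discriminant $d$ of a real quadratic field $k$, let $\zeta_d=\zeta_k(-1)$ be the value at $-1$ of the Dedekind zeta function. By the functional equation,
\begin{equation}\label{zeta}
\zeta_d=\frac{d^{3/2}\zeta_k(2)}{4\pi^4}>\frac{d^{3/2}\zeta(4)}{4\pi^4}=\frac{d^{3/2}}{360}.
\end{equation}

\begin{theorem}\label{main}
For each discriminant $d>12$ of a real quadratic field, there exist a smooth projective surface $S=S(d)$ and a log canonical foliation $\F$ on $S$ with
$$\vol(K_\F)=\frac16 .$$
Moreover,
\begin{enumerate}
\item $h^0(S,mK_\F)=0$ if $0<m<\frac{9}{16}\zeta_d$, in particular if $0<m\le d^{3/2}/640$,
\item $h^0(S,mK_\F)>0$ if $m\ge 12\zeta_d$ and $6$ divides $m$.
\end{enumerate}
\end{theorem}

Thus the index of the first non-zero plurigenus has order exactly $d^{3/2}$. These surfaces also carry no pencil of bounded degree with respect to $K_\F$, pluricanonical or not.

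\begin{theorem}\label{pencil}
Let $M\neq0$ be a member of a linear system without fixed components on $S(d)$. Then $K_\F\cdot M\ge\frac{3}{32}\zeta_d$.
\end{theorem}

The same vanishing occurs for reduced foliations with a smooth boundary of any prescribed positive coefficient.

\begin{theorem}\label{pairs}
For each $d$ as above, there exist a smooth projective surface $Z=Z(d)$, a foliation $\G$ on $Z$ with reduced singularities, and a smooth rational curve $C\subset Z$ everywhere transverse to $\G$, such that for every rational number $0<b\le1$,
\begin{enumerate}
\item $\vol(K_\G+bC)=\frac16\,b(2-b)$,
\item $h^0(Z,mK_\G+\lfloor mb\rfloor C)=0$ if $0<mb<\frac9{16}\zeta_d$.
\end{enumerate}
\end{theorem}

\begin{remark}
All singularities of $\F$ are reduced except one, which is log canonical but not canonical. So we do not settle Problem \ref{problem} for the smaller class of canonical foliations. Nor do we answer the question of Hacon and Langer.
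\end{remark}

The surface $Z(d)$ is a resolved Hilbert modular surface, and $\G$ is one of its two modular foliations (\cite{Bru}, \cite{McQ}). The curve $C$ is the image of the diagonal; its contraction goes back to Hirzebruch \cite{Hir}. The volume of $K_\F$ depends only on the area of this curve, which is independent of $d$. A section of $mK_\F$ is a meromorphic Hilbert modular form of weight $(2m,0)$ with poles only along the diagonal. We prove in Theorem \ref{poles} that the polar divisor of any meromorphic form of this weight has area at least a fixed multiple of the volume of the whole surface. For this we apply the balancing argument of Hersch \cite{Her} and Yang--Yau \cite{YY} along the leaves of the second modular foliation. The combination of that argument with a spectral gap is familiar from lower bounds for the gonality of modular curves, see Abramovich \cite{Abr}.

\medskip
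All varieties are defined over $\mathbb C$.

\section{Preliminaries}

A foliation $\F$ on a smooth surface is given locally by a vector field with isolated zeros. These vector fields generate the line bundle $\OO(-K_\F)$. A singular point is log canonical if and only if the linear part of the vector field is not nilpotent (\cite{McQ}, Section I.1). It is \emph{reduced} if, in addition, the quotient of the eigenvalues is not a positive rational number.

Let $\tau$ be the blow-up of a point at which the vector field vanishes to order $\nu\ge0$. If the exceptional curve $E$ is invariant under the pulled back foliation $\F'$, then
\begin{equation}\label{blowup}
K_{\F'}=\tau^*K_\F+(1-\nu)E
\end{equation}
(\cite{Bru}, Chapter 2).

We next collect some standard facts on Hilbert modular surfaces from \cite{Hir}, \cite{vdG} and \cite{Mum}. Let $k$ be a real quadratic field of discriminant $d>12$, with ring of integers $\OO_k$ and conjugation $a\mapsto a'$. The group $\Gamma=\PSL_2(\OO_k)$ acts on $\HH^2$ by $\gamma(z_1,z_2)=(\gamma z_1,\gamma'z_2)$. Its fixed points are isolated, with stabilizers of order $2$ or $3$.

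\begin{notation}
\begin{enumerate}
\item $Y^0=\Gamma\backslash\HH^2$, and $Y=Y^0\cup B$ is the projective surface obtained by adding Hirzebruch's resolutions of the cusps.
\item $\rho:Z\to Y$ is the minimal resolution of the quotient singularities.
\item For $j=1,2$, we write $z_j=x_j+iy_j$ and
$$\omega_j=\frac{dx_j\wedge dy_j}{2\pi y_j^2}.$$
\item $L_j$ is the canonical divisor of the foliation on $Y$ tangent to $\partial/\partial z_j$. It is a $\mathbb Q$-Cartier Weil divisor.
\item $\G$ is the foliation on $Z$ tangent to $\partial/\partial z_1$.
\end{enumerate}
\end{notation}

After moving a cusp to $\infty$ by an element of $\SL_2(k)$, the surface $Y$ has charts $(q_1,q_2)$ along $B=\{q_1q_2=0\}$ with
\begin{equation}\label{chart}
2\pi i z_1=\alpha\log q_1+\beta\log q_2,\qquad
2\pi i z_2=\alpha'\log q_1+\beta'\log q_2 .
\end{equation}
Here $\alpha,\beta$ are totally positive and form a basis of the translation lattice of the cusp. At the cusp $\infty$ itself there is such a chart with $\alpha=1$. In these charts
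\begin{equation}\label{field}
\frac{\partial}{\partial z_1}
=\frac{2\pi i}{\alpha\beta'-\alpha'\beta}
\Big(\beta'q_1\frac{\partial}{\partial q_1}-\alpha'q_2\frac{\partial}{\partial q_2}\Big),
\end{equation}
so $dz_1$ is a local generator of $\OO(L_1)$.

We have $K_Y+B\sim L_1+L_2$ and $H^1(Y,\OO_Y)=0$. The divisor $L_j$ has degree $0$ on every component of $B$, and $L_j\cdot P=\int_{P\cap Y^0}\omega_j$ for every other curve $P$. In particular $L_j$ is nef. Finally,
\begin{equation}\label{siegel}
L_1^2=0,\qquad L_1\cdot L_2=\int_{Y^0}\omega_1\wedge\omega_2=2\zeta_d .
\end{equation}

We will use the following form of the spectral gap. Let $\nabla_2$ denote the gradient in the variable $z_2$ for the metric $|dz_2|^2/y_2^2$.

\begin{lemma}\label{gap}
Let $m\in\ZZ$. Let $\psi$ be a bounded measurable function on $\HH^2$, smooth in $z_2$ for almost every $z_1$, such that
$$\psi(\gamma z)=\Big(\frac{cz_1+e}{|cz_1+e|}\Big)^{2m}\psi(z)
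\quad\text{for all }\ \gamma=\begin{pmatrix}*&*\\c&e\end{pmatrix}\in\SL_2(\OO_k).$$
If $m=0$, assume also that $\int_{Y^0}\psi\,\omega_1\wedge\omega_2=0$. Then
$$\int_{Y^0}|\nabla_2\psi|^2\,\omega_1\wedge\omega_2\ \ge\ \frac3{16}\int_{Y^0}|\psi|^2\,\omega_1\wedge\omega_2 .$$
\end{lemma}

\begin{proof}
We may assume that the left side is finite. Let $\mathcal H$ be the orthogonal complement of the constants in $L^2(\SL_2(\OO_k)\backslash\SL_2(\RR)^2)$. The function $\psi$ lifts to a vector of weight $(2m,0)$ under $\mathrm{SO}(2)^2$. This vector lies in $\mathcal H$: by its weight if $m\ne0$, and by assumption if $m=0$.

The space $\mathcal H$ is the sum of the continuous spectrum, which is tempered, and the cuspidal spectrum. Cuspidal representations of $\SL_2$ come from those of $\mathrm{GL}_2$ \cite{LL}. By Gelbart and Jacquet (\cite{GJ}, Theorem 9.3), a spherical real component of a cuspidal representation has Laplace eigenvalue at least $3/16$. So the Laplacian of the second factor has spectrum in $[3/16,\infty)$ on the vectors of $\mathcal H$ fixed by the second $\mathrm{SO}(2)$. This gives the inequality for smooth vectors.

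The lift of $\psi$ is smooth along almost every orbit of the second factor, and its first derivatives along these orbits are square integrable. Hence it is a $C^1$-vector for that factor. The inequality follows by approximation with smooth vectors.
\end{proof}

\section{Construction of $S(d)$}

Let $\Delta\subset\HH^2$ be the diagonal, and let $D\subset Y$ be the closure of its image.

\begin{lemma}\label{disjoint}
If $\gamma\in\SL_2(\OO_k)$ and $\gamma\Delta\cap\Delta\neq\emptyset$, then $\gamma\in\SL_2(\ZZ)$.
\end{lemma}

\begin{proof}
The matrix $A=\gamma^{-1}\gamma'$ fixes a point of $\HH$, so $|\tr A|\le2$. The entries of $\gamma-\gamma'$ lie in $\sqrt d\,\ZZ$, so
$$2-\tr A=\det(I-A)=\det(\gamma-\gamma')\in d\ZZ .$$
Since $d>4$, we get $\tr A=2$. As $A$ has a fixed point in $\HH$, it is the identity. Thus $\gamma=\gamma'$.
\end{proof}

\begin{lemma}\label{D}
The curve $D$ is rational. It passes through exactly two singular points of $Y$, of types $\frac12(1,1)$ and $\frac13(1,1)$. Moreover,
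$$B\cdot D=1,\qquad L_1\cdot D=L_2\cdot D=\frac16,\qquad D^2=-\frac16 .$$
\end{lemma}

\begin{proof}
By Lemma \ref{disjoint}, $D\cap Y^0$ is the modular curve $\PSL_2(\ZZ)\backslash\HH$. Also, the stabilizer in $\Gamma$ of a point of $\Delta$ is its stabilizer in $\PSL_2(\ZZ)$, which acts on the tangent plane by scalars. This gives the two singular points.

The modular curve has one cusp. In the chart \eqref{chart} with $\alpha=1$, the curve $D$ is $\{q_2=1\}$, so $B\cdot D=1$. Each $dz_j$ restricts to a local generator of the logarithmic canonical bundle of the modular orbifold. Hence
$$L_j\cdot D=-2+\frac12+\frac23+1=\frac16 .$$
The vector field $\partial/\partial z_1$ is transverse to $\Delta$, and by \eqref{field} it is transverse to $D$ at $D\cap B$. So the orbifold normal bundle of $D$ is $\OO(-L_1)|_D$, and $D^2=-1/6$.
\end{proof}

Let $C\subset Z$ be the proper transform of $D$. Let $E_2$ and $E_3$ be the $(-2)$-curve and the $(-3)$-curve over the two singular points on $D$.

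\begin{lemma}\label{G}
The foliation $\G$ has reduced singularities, and the smooth rational curve $C$ is everywhere transverse to it. Each of $E_2$, $E_3$ is invariant and contains exactly one singular point of $\G$. Moreover,
\begin{equation}\label{KG}
K_\G=\rho^*L_1+\frac12E_2+\frac13E_3+N,\qquad
\rho^*D=C+\frac12E_2+\frac13E_3,
\end{equation}
where $N$ is an effective $\mathbb Q$-divisor lying over the singular points of $Y$ outside $D$.
\end{lemma}

\begin{proof}
By \eqref{field}, the singular points of $\G$ on $B$ are the nodes of $B$, and the quotient of the eigenvalues there is negative.

Near a quotient singularity choose linearizing coordinates $w_j=w_j(z_j)$. The resolution is toric, and $\G$ is tangent to the toric vector field $w_1\partial/\partial w_1$. This vector field corresponds to a boundary ray of the cone. So in each toric chart it is diagonal, and either its eigenvalues have opposite signs or one of them is zero. In the first case the singular point is reduced, and in the second case $\G$ is regular. The divisorial zero of the vector field is the proper transform $\wt W$ of $W=\{w_1=0\}$. Locally, therefore,
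$$K_\G-\rho^*L_1=\rho^*W-\wt W\ge0 .$$

At a point of type $\frac1n(1,1)$ this difference is $\frac1nE_n$. We may take $\Delta=\{w_1=w_2\}$. In the chart $(s,t)=(w_1/w_2,\,w_2^n)$ we have $E_n=\{t=0\}$ and $C=\{s=1\}$, and $\G$ is generated by $\partial/\partial s$. In the other chart $(s,t)=(w_2/w_1,\,w_1^n)$ it is generated by $-s\,\partial/\partial s+nt\,\partial/\partial t$. The remaining assertions follow.
\end{proof}

By Lemma \ref{D} and \eqref{KG}, we have $C^2=-\frac16-\frac12-\frac13=-1$. So $Z$ contains the chain
$$\underset{E_2}{\overset{-2}\circ}-\underset{C}{\overset{-1}\bullet}-\underset{E_3}{\overset{-3}\circ}.$$
Contracting $C$, $E_2$, $E_3$ in this order, we get a morphism
$$\pi:Z\to S=S(d)$$
onto a smooth projective surface, which maps the chain to a point $p$. Let $\F$ be the image of $\G$, and put
$$L=L_1+D .$$

\begin{proposition}\label{F}
The foliation $\F$ is log canonical, and
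\begin{equation}\label{pull}
\pi^*K_\F=K_\G+C=\rho^*L+N .
\end{equation}
The divisor $L$ is nef, and $\vol(K_\F)=L^2=1/6$.
\end{proposition}

\begin{proof}
The second equality in \eqref{pull} follows from \eqref{KG}. Since $L\cdot D=0$, the divisor $K_\G+C$ has degree $0$ on the three curves contracted by $\pi$. Its push-forward is $K_\F$, which gives the first equality.

Away from $p$ the singularities of $\F$ are reduced. The morphism $\pi$ is obtained by blowing up $p$, then a point $p_1$ of the exceptional curve, and then the intersection of the two exceptional curves. The curves produced are $E_3$, $E_2$ and $C$, in this order. Since $K_\G=\pi^*K_\F-C$, the first two blow-ups are crepant for the foliation. Their exceptional curves are invariant, so \eqref{blowup} shows that the vector field vanishes to order $1$ both at $p$ and at $p_1$.

The linear part at $p$ is not scalar, because $E_3$ is invariant. Its eigendirections are therefore the singular points on the first exceptional curve. One of them is $p_1$. Another is the image of the singular point of $\G$ on $E_3$, which does not lie on $C$. Hence the linear part has two distinct eigenvalues, and $\F$ is log canonical at $p$.

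As $L_1$ is nef and $L\cdot D=0$, the divisor $L$ is nef. Since $N$ is effective and $\rho$-exceptional, \eqref{pull} gives
\begin{equation}\label{sections}
H^0(S,mK_\F)=H^0(Y,mL)\qquad(m\ge0).
\end{equation}
Thus $\vol(K_\F)=L^2=0+\frac13-\frac16=\frac16$.
\end{proof}

\section{Poles of modular forms of weight $(2m,0)$}

A rational section of $\OO_Y(mL_1)$ pulls back to $f\,(dz_1)^m$, where $f$ is meromorphic on $\HH^2$ and
$$f(\gamma z)=(cz_1+e)^{2m}f(z).$$
In this section we prove the following estimate.

\begin{theorem}\label{poles}
Let $m\ge0$, and let $P$ be the polar divisor of a non-zero rational section of $\OO_Y(mL_1)$. If $m=0$, assume that the section is not constant. Then
$$L_1\cdot P\ge\frac{3}{32}\zeta_d .$$
\end{theorem}

Put $u=y_1^mf$. Then $|u|$ is $\Gamma$-invariant, and $u$ is meromorphic in $z_2$. We define
$$\varphi=\log(1+|u|^2),\qquad
\sigma=\frac{2u}{1+|u|^2},\qquad
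h=\frac{|u|^2-1}{|u|^2+1}.$$
The pair $(\sigma,h)$ is the image of $u$ in the unit sphere under stereographic projection, so
\begin{equation}\label{sphere}
|\sigma|^2+h^2=1 .
\end{equation}
Both $\sigma$ and $h$ are smooth outside the discrete set of indeterminacy points of $f$.

\begin{lemma}\label{integrable}
The function $\varphi$ is integrable on $Y^0$ with respect to $\omega_1\wedge\omega_2$.
\end{lemma}

\begin{proof}
Since $\varphi$ has only logarithmic poles on $Y^0$, it is enough to work in a small polydisc around a point of $B$. Put $t=-\log|q_1q_2|$ if the point is a node of $B$. Otherwise we may assume that it lies on $\{q_1=0\}$, and we put $t=-\log|q_1|$. By \eqref{chart}, both $y_1$ and $y_2$ are comparable to $t$. Hence $\omega_1\wedge\omega_2$ is comparable to
$$t^{-4}\prod_{j=1,2}d\log|q_j|\;d\arg q_j .$$

Write $f=g_1/g_2$ with $g_1,g_2$ holomorphic and bounded by $1$. Then
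$$0\le\varphi\le O(t)-2\log|g_2| .$$
At a node, average $\log|g_2|$ over both arguments. At a smooth point of $B$, average it over $\arg q_1$ and over the disc in $q_2$. By plurisubharmonicity, the average is a finite convex function of the logarithms of the remaining radii. It is therefore bounded below by an affine function of them, and the corresponding average of $\varphi$ is $O(t)$. The function $t^{-3}$ is integrable at infinity both on a half-line and on a quadrant, which proves the lemma.
\end{proof}

\begin{lemma}\label{energy}
$$\int_{Y^0}\big(|\nabla_2\sigma|^2+|\nabla_2h|^2\big)\,\omega_1\wedge\omega_2=4\,L_1\cdot P .$$
\end{lemma}

\begin{proof}
Write $\mathcal E=|\nabla_2\sigma|^2+|\nabla_2h|^2$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Let $\Omega$ be the Fubini--Study form of total area $1$ on $\mathbb P^1$. For $z_1$ outside a countable set, $u(z_1,\cdot)$ is a holomorphic map $\HH\to\mathbb P^1$ whose poles are cut out by $P$.

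The energy density of a conformal map is twice its area density. The unit sphere has area $4\pi$, and the hyperbolic area form is $2\pi\omega_2$. Thus, on $\{z_1\}\times\HH$,
$$\mathcal E\,\omega_2=4\,u^*\Omega .$$
On the same disc, the Poincar\'e--Lelong formula gives $dd^c\varphi=u^*\Omega-[P]$. After taking the product with $\omega_1$, only derivatives in $z_2$ remain. So Fubini's theorem gives an equality of currents
\begin{equation}\label{current}
\frac14\,\mathcal E\,\omega_1\wedge\omega_2=[P]\wedge\omega_1+dd^c\varphi\wedge\omega_1 .
\end{equation}

Fix a smooth non-increasing function $\eta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $T\gg0$, let $\chi_T$ be the compactly supported function on $Y^0$ equal to $\eta(y_1y_2/T)$ near each cusp and to $1$ elsewhere. The function $y_2^2\,\partial^2\chi_T/\partial y_2^2$ is bounded independently of $T$. It is supported in the cusp neighborhoods $\{y_1y_2\ge T\}$. By Lemma \ref{integrable},
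$$\int_{Y^0}\varphi\,dd^c\chi_T\wedge\omega_1\longrightarrow0\qquad(T\to\infty).$$
Now pair \eqref{current} with $\chi_T$ and let $T\to\infty$. By monotone convergence,
$$\frac14\int_{Y^0}\mathcal E\,\omega_1\wedge\omega_2=\int_{P\cap Y^0}\omega_1=L_1\cdot P .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{poles}]
First assume that $m>0$. Replacing $f$ by $rf$ with $r>0$ does not change $P$. The mean value of $h$ on $Y^0$ depends continuously on $r$. It tends to $-1$ as $r\to0$ and to $1$ as $r\to\infty$. So we may assume that $h$ has mean value $0$. Then Lemma \ref{gap} applies to $h$ with weight $0$, and to $\sigma$ with weight $2m\neq0$.

Next assume that $m=0$. Since $f$ is not constant, the push-forward of $\omega_1\wedge\omega_2$ to the sphere is a finite measure without atoms. By Hersch's lemma (\cite{Her}, \cite{YY}), a M\"obius transformation moves its center of mass to the origin. Composing $f$ with this transformation replaces $P$ by a linearly equivalent divisor. So we may assume that both $\sigma$ and $h$ have mean value $0$, and Lemma \ref{gap} again applies to them.

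In both cases, Lemma \ref{energy}, \eqref{sphere} and \eqref{siegel} give
$$4\,L_1\cdot P\ \ge\ \frac3{16}\int_{Y^0}\big(|\sigma|^2+h^2\big)\,\omega_1\wedge\omega_2=\frac38\,\zeta_d .\qedhere$$
\end{proof}

\section{Plurigenera and pencils}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{F}, only (1) and (2) remain to be proved.

(1) Let $m>0$. By \eqref{sections}, a non-zero section of $mK_\F$ is a rational section of $\OO_Y(mL_1)$ with polar divisor $P\le mD$. Theorem \ref{poles} and Lemma \ref{D} give
$$\frac m6=L_1\cdot mD\ \ge\ L_1\cdot P\ \ge\ \frac3{32}\zeta_d .$$
Hence $m\ge\frac9{16}\zeta_d$, and this is greater than $d^{3/2}/640$ by \eqref{zeta}.

(2) If $6$ divides $m$, then $mL$ is Cartier. By Lemma \ref{D} and \eqref{siegel},
$$L\cdot K_Y=(L_1+D)\cdot(L_1+L_2-B)=2\zeta_d-\frac23 .$$
Assume that $m\ge12\zeta_d$. Then
$$L\cdot(mL-K_Y)=\frac m6-2\zeta_d+\frac23>0 .$$
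Since $L$ is nef, Serre duality gives $h^2(Y,mL)=h^0(Y,K_Y-mL)=0$. As $\chi(\OO_Y)\ge1$, the Riemann--Roch theorem yields
$$h^0(Y,mL)\ \ge\ \chi(\OO_Y)+\frac m2\,L\cdot(mL-K_Y)>0 .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
We may assume that $M$ is a general member of the linear system. Let $M_0$ be another general member, and let $f$ be a rational function with divisor $M_0-M$. Let $M_Z\subset Z$ and $M_Y\subset Y$ be the proper transforms of $M$.

The divisors $\pi^*M$ and $\pi^*M_0$ have the same coefficient along $C$, so the polar divisor of $f$ on $Y$ is $M_Y$. The divisor $M_Z$ contains neither $C$ nor a component of $N$. By \eqref{pull} and Theorem \ref{poles} with $m=0$,
$$K_\F\cdot M=(\rho^*L+N)\cdot M_Z\ \ge\ L\cdot M_Y\ \ge\ L_1\cdot M_Y\ \ge\ \frac3{32}\zeta_d .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Take $Z$, $\G$ and $C$ as in Lemma \ref{G}. By \eqref{KG},
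$$K_\G+bC=\rho^*(L_1+bD)+(1-b)\Big(\frac12E_2+\frac13E_3\Big)+N .$$
The last two terms are effective and $\rho$-exceptional. The divisor $L_1+bD$ is nef, because $(L_1+bD)\cdot D=(1-b)/6\ge0$. Therefore
$$\vol(K_\G+bC)=(L_1+bD)^2=\frac{2b-b^2}{6},$$
which proves (1).

A non-zero section of $mK_\G+\lfloor mb\rfloor C$ with $m>0$ gives a rational section of $\OO_Y(mL_1)$ with polar divisor at most $\lfloor mb\rfloor D$. By Theorem \ref{poles}, $mb/6\ge\frac3{32}\zeta_d$. This proves (2).
\end{proof}

\end{document}
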